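# The geometric K-homology classes of the Sierpiński gasket and other fractal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Ivan and Schrohe conjectured a growth bound for the K-homology class of any spectral triple on the Sierpiński gasket that recovers the geodesic distance and has the right summability. We prove the conjecture, using a local index inequality valid on every compact doubling metric space. On a class of one-dimensional spaces containing the gasket, the pyramid, the carpet and the Menger sponge, this inequality is the only obstruction. We determine exactly which classes are represented by triples with the given metric and with prescribed summability, Weyl law or Dixmier trace.

## 1. Introduction

### Conventions

Let $(X,\rho)$ be a compact metric space. We write $B(x,r)$ for open balls and $F^r$ for the closed $r$-neighbourhood of $F$. Constants $C$ may change from line to line.

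A *triple* $(\mathcal A,H,D)$ over $X$ is an odd spectral triple. Thus $C(X)$ acts unitally on $H$, and $D$ is self-adjoint with compact resolvent. The elements of the dense unital $*$-subalgebra $\mathcal A\subset C(X)$ preserve $\operatorname{dom}D$ and have bounded commutators with $D$. The class $[D]\in K^1(C(X))$ pairs with unitaries by $\langle[D],u\rangle=-\operatorname{ind}(PuP)$, where $P=1_{[0,\infty)}(D)$. Connes' distance is
$$d_D(x,y)=\sup\{|a(x)-a(y)|:a\in\mathcal A,\ \|[D,a]\|\le1\}.$$

We call the triple *compatible* if $d_D$ is bi-Lipschitz equivalent to $\rho$. We call it *exact* if $\mathcal A=\operatorname{Lip}(X)$ and $\|[D,a]\|=\operatorname{Lip}(a)$ for all $a\in\mathcal A$. An exact triple has $d_D=\rho$.

Extend the representation to bounded Borel functions, and put
$$P_\lambda=1_{[0,\lambda]}(|D|),\qquad \sigma_\lambda(F)=\operatorname{Tr}(1_FP_\lambda),\qquad N_D(\lambda)=\sigma_\lambda(X).$$
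So $\sigma_\lambda$ is a measure on $X$ that counts eigenvalues locally.

### Known results

Let $K$ be the Sierpiński gasket ($\kappa=3$) or pyramid ($\kappa=4$), with unit sides and the geodesic metric. Let $d=\log\kappa/\log2$, and let $\mathcal H$ be the normalized $d$-dimensional Hausdorff measure. The set $K$ is a union of $\kappa^m$ copies scaled by $2^{-m}$, called *$m$-cells*.

Let $\mathsf H_n$ be the set of *holes* of level $n\ge1$. These are the central triangles of the $(n-1)$-cells of the gasket, or of the three non-horizontal faces of the $(n-1)$-cells of the pyramid. As in [CIS], classes $\xi\in K^1(C(K))$ correspond bijectively to integer functions $f$ on the oriented holes, through
$$\langle\xi,u\rangle=\sum_hf(h)\operatorname{wind}(u|_{\partial h}).$$
Put $\|f\|_n=\sum_{h\in\mathsf H_n}|f(h)|$. Building on [CIL], Christensen, Ivan and Schrohe proved the following.

* Every $f$ is represented by a sum $ST(f)$ of circle modules with $d_D=\rho$ [CIS, Theorems 3.6, 6.4].
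* This particular triple is $p$-summable for all $p>d$ if
$$\limsup_n\|f\|_n^{1/n}\le\kappa \tag{1}$$
[CIS, Theorems 3.7, 6.5].
* On the gasket, its Dixmier trace is a multiple of $\mathcal H$ if $f$ is *boundedly almost invariant* [CIS, Proposition 3.12]. This means that $a_n=3^{1-n}\|f\|_n$ is bounded and $\limsup_n\big(\sum_{\mathsf H_n}\big||f(h)|-a_n\big|\big)^{1/n}<3$. Such $f$ do not form a group, and the conclusion fails for some bounded $f$ [CIS, Example 3.13].

Their Conjecture 3.9 states that (1) holds for *every* triple on the gasket that has $d_D=\rho$ and is $p$-summable for all $p>d$. To my knowledge it has remained open. Later work on these fractals [CGIS, LS, GI] constructs particular triples. Work on finitely summable K-homology, such as [GM, DGL], concerns other algebras and does not prescribe the metric.

### New results

**Theorem A.** *Let $X$ be a compact doubling metric space with a compatible triple. There is a constant $C$, depending only on the doubling and bi-Lipschitz constants, with the following property. If $\lambda>0$ and $u:X\to U(n)$ is $\lambda$-Lipschitz and equals $1$ outside a closed set $F$, then*
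$$|\langle[D],u\rangle|\le 2n\,\sigma_{C\lambda}(F^{1/\lambda}).$$

The idea that an index forces small eigenvalues is due to Vafa and Witten [VW]; see [Mo] for spectral triples. Their argument needs a bound on $[D,u]$, which our hypothesis does not supply. Theorem A uses only distances between points, and it is local.

For the converse, call $X$ *admissible* if it has more than one point, is doubling, is quasiconvex (any $x,y$ are joined by a path of length at most $C\rho(x,y)$), and has a *cover system*. A cover system consists of a number $q>1$ and finite open covers $\mathcal U_0=\{X\},\mathcal U_1,\dots$ such that:

* no point lies in three members of $\mathcal U_m$;
* members of $\mathcal U_m$ have diameter at most $Cq^{-m}$, and every ball of radius $q^{-m}/C$ lies in one of them;
* each $U\in\mathcal U_m$, $m\ge1$, lies in a chosen $\hat U\in\mathcal U_{m-1}$.

Every compact space of capacity dimension one has a cover system: take $q$ large in the definition of that dimension. By [BL, Corollary 1.2], a compact locally self-similar space has capacity dimension equal to its topological dimension. So the standard carpet and Menger sponge are admissible. Section 5 gives explicit covers for $K$.

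For $\xi\in K^1(C(X))$ and closed $F$, define
$$I^\xi_\lambda(F)=\sup\{|\langle\xi,u\rangle|:\ u:X\to\mathbb T,\ \operatorname{Lip}(u)\le\lambda,\ u=1\text{ outside }F\}.$$

Fix $p>1$ and a Borel probability measure $\nu$ on $X$. Fix also a Dixmier trace, given for $T\ge0$ by $\operatorname{Tr}_\omega T=\omega\big(\frac1{\log(1+n)}\sum_{j\le n}s_j(T)\big)$. For bounded measurable $g$ put
$$L_\omega(g)=\omega\Big(\frac p{\log(1+n)}\int_1^{n^{1/p}}g(\lambda)\frac{d\lambda}\lambda\Big).$$

Consider these properties of a triple, with $|D|^{-p}=0$ on $\ker D$:

* **(S1)** $\operatorname{Tr}(1+D^2)^{-p/2}<\infty$.
* **(S2)** $N_D(\lambda)=O(\lambda^p)$.
* **(S3)** (Weyl law) $\lambda^{-p}\sigma_\lambda\to c\nu$ weakly, for some $c>0$.
* **(S4)** (S2) holds, and for some $c>0$, $\operatorname{Tr}_\omega(a|D|^{-p})=c\int a\,d\nu$ for all $a\in C(X)$.

By formula (7) below, (S3) implies (S4) for every $\omega$. The matching growth conditions on a family $\Phi_\lambda(F)$ are:

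* **(G1)** $\int_1^\infty\Phi_\lambda(X)\lambda^{-p-1}d\lambda<\infty$.
* **(G2)** $\Phi_\lambda(X)=O(\lambda^p)$.
* **(G3)** For some $C$, $\limsup_{\lambda\to\infty}\lambda^{-p}\Phi_\lambda(F)\le C\nu(F)$ for all closed $F$.
* **(G4)** (G2) holds, and for some $C$, $L_\omega(\lambda^{-p}\Phi_\lambda(F))\le C\nu(F)$ for all closed $F$.

**Theorem B.** *Let $X$ be admissible, $\xi\in K^1(C(X))$ and $i\in\{1,2,3,4\}$. The following are equivalent.*

*(a) $\xi$ has a compatible representative satisfying (S$i$).*

*(b) $I^\xi$ satisfies (G$i$).*

*(c) $\xi$ has an exact representative satisfying (S$i$).*

*These classes form a subgroup of $K^1(C(X))$.*

On $K$ the criteria are explicit. Let $\mathsf J_m$ be the set of points where two $m$-cells meet. For $v\in\mathsf J_m$, order these two cells and define the *flux*
$$z(v)=\sum_hf(h)\,\epsilon(h,v).$$
Here $\epsilon(h,v)\in\{0,\pm1\}$ is the signed number of passages of $\partial h$ through $v$ from the first cell to the second. On the gasket, $v$ lies on the boundaries of exactly two complementary components $h,h'$. With holes oriented counterclockwise and $f=0$ on the unbounded component, $|z(v)|=|f(h)-f(h')|$.

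**Theorem C.** *Let $f$ be a class on the gasket or the pyramid. In (i)–(iii), "representative" may be read either as "compatible representative" or as "exact representative".*

*(i) $f$ has a representative that is $p$-summable for all $p>d$ if and only if (1) holds. In particular, **Conjecture 3.9 of [CIS] is true.***

*(ii) For $p>1$, $f$ has a representative with $N_D(\lambda)=O(\lambda^p)$ if and only if $\sum_{v\in\mathsf J_m}|z(v)|=O(2^{mp})$. On the gasket with $p=d$, this forces $\|f\|_n=O(n3^n)$, and that order is attained.*

*(iii) $f$ has a representative with $\lambda^{-d}\sigma_\lambda\to c\mathcal H$, $c>0$, if and only if for some $C$*
$$\limsup_m\ \kappa^{-m}\sum_{v\in\mathsf J_m\cap F}|z(v)|\le C\mathcal H(F)\quad\text{for all closed }F. \tag{2}$$
*These classes form a group. It contains every bounded $f$, every $f$ with $\|f\|_n=o(\kappa^n)$, and, on the gasket, every boundedly almost invariant $f$.*

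Finally, all these obstructions disappear if the triple is only asked to recover the topology.

**Theorem D.** *For every $p>1$ and every $\nu$, every class on the gasket or pyramid has a representative satisfying (S3) such that $d_D\le\rho$ and $d_D$ is a metric inducing the topology of $K$.*

## 2. Proof of Theorem A

Let $\mathcal L$ be the algebra of all $a\in C(X)$ that preserve $\operatorname{dom}D$ and have $\|a\|_D:=\|[D,a]\|<\infty$. For real $a\in\mathcal L$ and $\chi\in C_c^\infty(\mathbb R)$, we have $\chi(a)\in\mathcal L$ and $\|\chi(a)\|_D\le C_\chi\|a\|_D$. This standard fact follows from $\|e^{ita}\|_D\le|t|\,\|a\|_D$ by Fourier inversion.

**Lemma 1.** *For every $r>0$ there are finitely many points $x_j$ and real functions $\psi_j\in\mathcal L$ such that*
$$\sum_j\psi_j^2=1,\qquad \psi_j=0\text{ outside }B(x_j,r),\qquad\|\psi_j\|_D\le C/r,$$
*and every ball of radius $4r$ contains at most $C$ of the $x_j$.*

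*Proof.* Suppose $\Lambda^{-1}\rho\le d_D\le\Lambda\rho$, and put $\theta=1/(6\Lambda^2)$. For $x\ne y$, choose $a\in\mathcal A$ with $\|a\|_D\le1$ and $|a(y)-a(x)|\ge\rho(x,y)/(2\Lambda)$. The function $a$ is $\Lambda$-Lipschitz. Hence $g=\operatorname{Re}\frac{a-a(x)}{a(y)-a(x)}$ satisfies
$$g(x)=0,\quad g(y)=1,\quad \|g\|_D\le\frac{2\Lambda}{\rho(x,y)},\quad\operatorname{Lip}(g)\le\frac{2\Lambda^2}{\rho(x,y)}.$$
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-\frac13,\frac13]$ and to $0$ outside $(-\frac23,\frac23)$. Then $b_{x,y}=\chi(g)$ is $1$ on $B(x,\theta\rho(x,y))$ and $0$ on $B(y,\theta\rho(x,y))$. Also $\|b_{x,y}\|_D\le C/\rho(x,y)$.

Fix $x$. For $k\ge0$, let $Y_k$ be a maximal $\theta2^kr$-separated subset of $\{y:2^kr\le\rho(x,y)<2^{k+1}r\}$. By doubling, $\#Y_k\le C$, and $Y_k$ is empty for large $k$. The product
$$b_x=\prod_k\prod_{y\in Y_k}b_{x,y}$$
is $1$ on $B(x,\theta r)$ and $0$ outside $B(x,r)$. By the Leibniz rule, $\|b_x\|_D\le\sum_kC/(2^kr)\le C/r$.

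Now let $x_1,x_2,\dots$ be a maximal $\theta r$-separated subset of $X$. Doubling gives the counting assertion. Put
$$\psi_j=\sin(\tfrac\pi2b_{x_j})\prod_{i<j}\cos(\tfrac\pi2b_{x_i}).$$
Then $\sum_j\psi_j^2=1-\prod_i\cos^2(\frac\pi2b_{x_i})=1$. Factors with $\rho(x_i,x_j)\ge2r$ can be omitted without changing $\psi_j$. At most $C$ factors remain, so $\|\psi_j\|_D\le C/r$. ∎

**Lemma 2.** *Let $T$ be self-adjoint with compact resolvent, and let $P=1_{[0,\infty)}(T)$. Let $u$ be a unitary with $u\operatorname{dom}T=\operatorname{dom}T$ and $\|[T,u]\|\le L$. Then there is a subspace $W\subset\operatorname{ran}(u-1)$ of dimension $k=|\operatorname{ind}PuP|$ such that*
$$\||T|^{1/2}\eta\|^2\le\tfrac L2\|\eta\|^2\qquad(\eta\in W).$$

*Proof.* Since $\operatorname{ran}(u^*-1)=\operatorname{ran}(u-1)$, we may replace $u$ by $u^*$ and assume that the index is nonnegative. Then there is a $k$-dimensional space $W_0\subset PH$ with $uW_0\subset(1-P)H$. For $\zeta\in W_0$ put $\eta=u\zeta-\zeta$. Then $\|\eta\|^2=2\|\zeta\|^2$, so $W=(u-1)W_0$ has dimension $k$.

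Let $E_t=e^{-t|T|}$ and $g(t)=\langle uE_t\zeta,E_tu\zeta\rangle$. We have $|T|=T$ on $PH$ and $|T|=-T$ on $(1-P)H$. Hence for $t>0$,
$$g'(t)=\langle[T,u]E_t\zeta,E_tu\zeta\rangle .$$
Since $g(0)=\|\zeta\|^2$ and $E_t\zeta\perp E_tu\zeta$, it follows that
$$(1-Lt)\|\zeta\|^2\le|g(t)|\le\tfrac12\big(\|E_t\zeta\|^2+\|E_tu\zeta\|^2\big)=\tfrac12\|E_t\eta\|^2.$$
Thus $\big\langle\frac{1-E_{2t}}{2t}\eta,\eta\big\rangle\le\frac L2\|\eta\|^2$. Let $t\downarrow0$ and use monotone convergence. ∎

*Proof of Theorem A.* Apply Lemma 1 with $r=1/(10\lambda)$. Write $i\sim j$ if $\rho(x_i,x_j)<2r$. We work on $H\otimes\mathbb C^n$ without changing notation. The map $\Psi\eta=(\psi_j\eta)_j$ is an isometry into a direct sum of copies of this space, on which $D$ and $P_\lambda$ act diagonally. In the spirit of IMS localization, put
$$T=\sum_j\psi_jD\psi_j=D+\sum_j\psi_j[D,\psi_j].$$
This is a bounded self-adjoint perturbation of $D$, so $[T]=[D]$.

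*Step 1: a unitary with controlled commutator.* Put $v=\sum_i\psi_i^2u(x_i)$. Then $\|v-u\|\le1/10$, and $v=1$ outside $F^r$. The function $v_j=\sum_{i\sim j}\psi_i^2u(x_i)$ satisfies $\psi_jv=\psi_jv_j$. Therefore
$$[T,v]=\Psi^*\Big(\bigoplus_j[D,v_j]\Big)\Psi,\qquad\|[T,v]\|\le C\lambda.$$
The unitary $w=v(v^*v)^{-1/2}$ has the same $K_1$-class as $u$ and equals $1$ outside $F^r$. Since $\|1-v^*v\|\le1/4$, the binomial series shows that $w$ and $w^*$ preserve $\operatorname{dom}T$ and that $\|[T,w]\|\le L:=C\lambda$.

Apply Lemma 2 to $T$ and $w$. We get a space $W\subset\operatorname{ran}1_{F^r}$ of dimension $k=|\langle[D],u\rangle|$.

*Step 2: comparison of $T$ with $D$.* Put
$$R_j=D\psi_j-\psi_jT=D\psi_j-\sum_{i\sim j}\psi_j\psi_iD\psi_i=[D,\psi_j]-\sum_{i\sim j}\psi_j\psi_i[D,\psi_i].$$
The last expression gives $\|R_j\|\le C\lambda$. Let $\chi_j$ be the sum of the $\psi_l^2$ with $\rho(x_l,x_j)<4r$. Then $\psi_i\chi_j=\psi_i$ for $i\sim j$, so the middle expression gives $R_j=R_j\chi_j$. Since $\sum_j\chi_j^2\le C$, we obtain $\sum_j\|R_j\eta\|^2\le C\lambda^2\|\eta\|^2$. Hence
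$$\|D\Psi\eta\|\le\|T\eta\|+C_1\lambda\|\eta\|\qquad(\eta\in\operatorname{dom}D). \tag{3}$$

*Step 3: counting.* Let $Q=1_{[0,8L]}(|T|)$ and $\lambda'=4(8L+C_1\lambda)$. For a unit vector $\eta\in W$, Lemma 2 gives $\|(1-Q)\eta\|\le\frac14$. By (3), $\|(1-P_{\lambda'})\Psi Q\eta\|\le\frac14$. So $\|(1-P_{\lambda'})\Psi\eta\|\le\frac12$, that is,
$$\sum_j\|P_{\lambda'}\psi_j\eta\|^2\ge\tfrac34.$$
Only those $\psi_j$ that do not vanish identically on $F^r$ contribute, and their squares sum to at most $1_{F^{3r}}$. Summing over an orthonormal basis of $W$ gives $\frac34k\le n\,\sigma_{\lambda'}(F^{3r})$. ∎

## 3. A class as a sum of short loops

Let $X$ be admissible and fix $\xi\in K^1(C(X))$. The space $X$ is connected and has covering dimension one. By Freudenthal's theorem it is an inverse limit of finite graphs. So $K_0(C(X))=\mathbb Z$, and $K_1(C(X))$ consists of classes of maps $X\to\mathbb T$. By the universal coefficient theorem [HR], $\xi$ is determined by its pairings with such maps.

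For families that are increasing in $F$, write $\Phi\prec\Phi'$ if there are $A,C\ge1$ with
$$\Phi_\lambda(F)\le C\,\Phi'_{A\lambda}(F^{C/\lambda})\qquad(\lambda\ge1,\ F\text{ closed}).$$
*Each of (G1)–(G4) then passes from $\Phi'$ to $\Phi$.* For (G1) and (G2) this is immediate. For (G3) and (G4), replace $F^{C/\lambda}$ by $F^\delta$ for large $\lambda$, and let $\delta\downarrow0$. Here we use that $L_\omega$ is positive, is dilation invariant, and vanishes on functions tending to $0$.

### The flows

An *edge* of level $m$ is a pair $(U,V)$ of distinct intersecting members of $\mathcal U_m$. Let $\mathcal E_m$ contain one orientation of each edge. The sets $U\cap V$, for $(U,V)\in\mathcal E_m$, are pairwise disjoint.

Let $(\phi_U)_{U\in\mathcal U_m}$ be a continuous partition of unity with $\phi_U=0$ outside $U$. Define
$$u_{UV}=e^{2\pi i\phi_V}=e^{-2\pi i\phi_U}\ \text{ on }U\cap V,\qquad u_{UV}=1\ \text{ elsewhere}.$$
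Outside $U\cap V$, one of $\phi_U,\phi_V$ vanishes. Hence for all $x,y$,
$$|u_{UV}(x)-u_{UV}(y)|\le2\pi\max\big(|\phi_U(x)-\phi_U(y)|,\ |\phi_V(x)-\phi_V(y)|\big).$$
So $u_{UV}$ is continuous. By linear interpolation, its homotopy class does not depend on the partition of unity. Put
$$z_m(U,V)=\langle\xi,u_{UV}\rangle=-z_m(V,U).$$

**Lemma 3.** *(i) $\sum_Uz_m(U,V)=0$ for each $V\in\mathcal U_m$.*

*(ii) $z_{m-1}(U,V)$ is the sum of $z_m(U',V')$ over the edges with $\hat U'=U$ and $\hat V'=V$.*

*Proof.* (i) The product $\prod_Uu_{UV}=e^{2\pi i\phi_V}$ is null-homotopic.

(ii) At level $m-1$, use the partition of unity $\phi_U=\sum_{\hat U'=U}\phi_{U'}$. Then $u_{UV}=\prod u_{U'V'}$, the product being over the edges in question. Indeed, on such a set $U'\cap V'$ we have $\phi_V=\phi_{V'}$. At every other point one of $\phi_U,\phi_V$ vanishes, and both sides equal $1$. ∎

From now on we obtain $\phi_U$ by normalizing the functions $\min(q^{-m},\operatorname{dist}(\cdot,X\setminus U))$. Their sum is $4$-Lipschitz and at least $q^{-m}/C$. So $\operatorname{Lip}(u_e)\le Cq^m$ for every edge $e$ of level $m$.

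Choose points $x_U\in U$, and $y_e\in U\cap V$ for $e=(U,V)\in\mathcal E_m$. Define measures
$$\mu_m=\sum_{e\in\mathcal E_m}|z_m(e)|\,\delta_{y_e},\qquad Z_\lambda=\mu_m\quad\text{for }q^m\le\lambda<q^{m+1}.$$

### The loops

By quasiconvexity, choose the following paths of length at most $Cq^{-m}$:

* $\gamma_e$ from $x_U$ through $y_e$ to $x_V$, with the reversed edge given the reversed path;
* $\alpha_U$ from $x_U$ to $x_{\hat U}$.

For $m\ge1$ and $e=(U,V)\in\mathcal E_m$, define
$$\beta_e=\gamma_e\cdot\alpha_V\cdot\gamma_{(\hat U,\hat V)}^{-1}\cdot\alpha_U^{-1},$$
where $\gamma_{(\hat U,\hat V)}$ is constant if $\hat U=\hat V$. This is a loop through $y_e$ of length at most $Cq^{-m}$.

**Proposition 4.** *We have $Z\prec I^\xi$ and $I^\xi\prec Z$. Moreover, for every continuous $u:X\to\mathbb T$,*
$$\langle\xi,u\rangle=\sum_{m\ge1}\sum_{e\in\mathcal E_m}z_m(e)\operatorname{wind}(u\circ\beta_e), \tag{4}$$
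*and only finitely many terms are nonzero.*

*Proof.* Take the product of the functions $u_e^{\operatorname{sgn}z_m(e)}$ over those $e\in\mathcal E_m$ with $y_e\in F$. At each point at most one factor differs from $1$, so the product is $Cq^m$-Lipschitz. It equals $1$ outside $F^{Cq^{-m}}$, and its pairing with $\xi$ is $\mu_m(F)$. Thus $Z\prec I^\xi$.

For $U\in\mathcal U_m$, let $B_U=B(x_U,Cq^{-m})$, with $C$ so large that $B_U$ contains $U$ and all paths $\gamma_{(U,V)}$. Suppose that
$$|u-u(x_U)|<\tfrac12\text{ on }B_U\quad\text{for all }U\in\mathcal U_m. \tag{5}$$
Write $u=e^{2\pi i\theta_U}$ on $B_U$, where $\theta_U$ is continuous, $|\theta_U(x_U)|\le\frac12$ and $|\theta_U-\theta_U(x_U)|<\frac18$. For $e=(U,V)$, the function $\theta_U-\theta_V$ on $B_U\cap B_V$ is integer-valued and lies within $\frac14$ of $\theta_U(x_U)-\theta_V(x_V)$. So it is a constant $n_e\in\{0,\pm1\}$, and $n_e=0$ if $u(x_U)=u(x_V)=1$.

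On $U\cap V$ we have $\theta_U-\phi_U\theta_U-\phi_V\theta_V=n_e\phi_V$. Therefore
$$u\exp\Big(-2\pi i\sum_U\phi_U\theta_U\Big)=\prod_{e\in\mathcal E_m}u_e^{n_e},\qquad\text{and so}\qquad\langle\xi,u\rangle=\sum_{e\in\mathcal E_m}z_m(e)n_e. \tag{6}$$
Condition (5) holds when $\operatorname{Lip}(u)\le q^m/C$. Hence (6) gives $I^\xi_\lambda(F)\le\mu_m(F^{Cq^{-m}})$ for $\lambda\le q^m/C$. Thus $I^\xi\prec Z$.

Now let $u$ be any continuous map $X\to\mathbb T$. Let $\Delta(\gamma)$ be the change of $\arg u/2\pi$ along a path $\gamma$, and put $Y_m=\sum_{e\in\mathcal E_m}z_m(e)\Delta(\gamma_e)$. Then $Y_0=0$. For large $m$, (5) holds, and
$$\Delta(\gamma_e)=\theta_U(x_V)-\theta_U(x_U)=n_e+\theta_V(x_V)-\theta_U(x_U).$$
By Lemma 3(i) and (6), $Y_m=\langle\xi,u\rangle$ for large $m$.

In the sum $\sum_{e\in\mathcal E_m}z_m(e)\Delta(\beta_e)$, the contributions of the paths $\alpha_U$ cancel by Lemma 3(i). By Lemma 3(ii), what remains is $Y_m-Y_{m-1}$. Summing over $m$ proves (4). By uniform continuity, all sufficiently short loops have winding number zero. ∎

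## 4. Proof of Theorem B

The implication (c)⇒(a) is trivial. The subgroup assertion follows from (b), since $I^{\xi-\eta}\le I^\xi+I^\eta$.

We first record a standard formula. If (S2) holds, then for $a\in C(X)$,
$$\operatorname{Tr}_\omega(a|D|^{-p})=L_\omega\Big(\lambda^{-p}\int a\,d\sigma_\lambda\Big). \tag{7}$$
To prove it, let $a\ge0$, $T=a^{1/2}|D|^{-p}a^{1/2}$ and $T_n=a^{1/2}|D|^{-p}P_{n^{1/p}}a^{1/2}$. Then $0\le T_n\le T$, $\|T-T_n\|\le\|a\|/n$, $\operatorname{rank}T_n=O(n)$ and $s_j(T)=O(1/j)$. These facts and an integration by parts give
$$\sum_{j\le n}s_j(T)=\operatorname{Tr}T_n+O(1)=p\int_1^{n^{1/p}}\Big(\int a\,d\sigma_\lambda\Big)\lambda^{-p-1}d\lambda+O(1),$$
which is (7).

### (a)⇒(b)

Property (S$i$) implies (G$i$) for the family $\sigma$. For $i=1,2$ this is clear. For $i=3,4$, approximate $1_F$ from above by continuous functions, using (7) when $i=4$. Theorem A says that $I^\xi\prec\sigma$, so (b) follows.

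### (b)⇒(c)

By Proposition 4, $Z$ satisfies (G$i$). We use three kinds of summands.

*Two-point modules* (Christensen and Ivan [CI]). Let $(x_n,x_n')$ be a sequence of pairs of distinct points that is dense among all such pairs. Let $a$ act on the $n$-th copy of $\mathbb C^2$ by $\operatorname{diag}(a(x_n),a(x_n'))$, and put
$$D_0=\bigoplus_n\begin{pmatrix}2^n&\rho(x_n,x_n')^{-1}\\ \rho(x_n,x_n')^{-1}&-2^n\end{pmatrix}.$$
Then $\|[D_0,a]\|=\operatorname{Lip}(a)$ and $N_{D_0}(\lambda)=O(\log\lambda)$.

*Circle modules* ([CIL]). Let $\beta$ be a loop, possibly constant, of length at most $\pi/s$. Parametrize it by a $1$-Lipschitz map on $[0,\pi/s]$. Let $a$ act on $L^2[0,\pi/s]$ by $a\circ\beta$, and take $-i\,d/dt$ with antiperiodic boundary conditions. We call $s$ the *frequency*. Commutators have norm at most $\operatorname{Lip}(a)$, and the pairing with $u$ is $\operatorname{wind}(u\circ\beta)$. The eigenfunctions are $e^{i(2k+1)st}$, so the local counting measure is
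$$2\,\#\{k\ge0:(2k+1)s\le\lambda\}\cdot\tau_\beta,$$
where $\tau_\beta$ is a probability measure on the image of $\beta$, independent of $\lambda$. The total mass is at most $2\lambda/s$, and it is zero for $\lambda<s$.

*Point modules.* Given $b>0$ and a probability measure $\nu'$, choose a $\nu'$-equidistributed sequence $(y_n)$. Let $a$ act on the $n$-th copy of $\mathbb C$ by $a(y_n)$, and let the operator there be $(n/b)^{1/p}$. The sum commutes with $C(X)$ and satisfies $\lambda^{-p}\sigma_\lambda\to b\nu'$.

Any direct sum of $D_0$ with circle and point modules is an exact triple, provided its counting function is finite. In that case $PuP$ is a block diagonal Fredholm operator, so its index is the sum of the indices of the blocks. Finite-dimensional blocks contribute zero.

For $m\ge1$, let *generation $m$* consist of $|z_m(e)|$ copies of $\beta_e^{\operatorname{sgn}z_m(e)}$ for each $e\in\mathcal E_m$, each marked at $y_e$. Fix $\varepsilon>0$ so that these loops have length at most $\pi/(\varepsilon q^m)$ for every $m$. Let $D_\xi$ be the sum of $D_0$ and their circle modules, with frequency $\varepsilon q^m$ in generation $m$. By (4), $D_\xi$ is an exact representative of $\xi$. For $\lambda\ge1$ it satisfies
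$$\begin{aligned}\sigma_\lambda(F)&\le C\log(2\lambda)+C\sum_{\varepsilon q^m\le\lambda}\lambda q^{-m}\mu_m(F^{Cq^{-m}})\\&\le C\log(2\lambda)+C\lambda\int_1^{C\lambda}Z_t(F^{C/t})\,\frac{dt}{t^2}.\end{aligned} \tag{8}$$

**Cases $i=1,2$.** Since $p>1$, (8) shows that (G2) for $Z$ gives (S2) for $D_\xi$. By Fubini's theorem, it also shows that (G1) gives (S1).

**Case $i=4$.** Fix a closed $F$ and $\delta>0$. Let $g(t)=t^{-p}Z_t(F^\delta)$ for $t\ge1$, and $g(t)=0$ for $t<1$. This function is bounded. By (8),
$$\lambda^{-p}\sigma_\lambda(F)\le o(1)+C\int_0^Cg(\lambda s)\,s^{p-2}ds.$$
The integrals of $g(\lambda s)$ and $g(\lambda)$ against $d\lambda/\lambda$ over any interval $[1,R]$ differ by at most $2\|g\|_\infty|\log s|$. This bound is integrable against $s^{p-2}ds$ on $(0,C)$. Hence
$$L_\omega(\lambda^{-p}\sigma_\lambda(F))\le CL_\omega(g)\le C_2\,\nu(F^\delta),$$
with $C_2$ independent of $F$ and $\delta$.

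Let $\nu_\omega$ be the measure representing $a\mapsto\operatorname{Tr}_\omega(a|D_\xi|^{-p})$. Applying (7) to a continuous $a$ with $1_F\le a\le1_{F^\delta}$ gives $\nu_\omega(F)\le C_2\nu(F^{2\delta})$. So $\nu_\omega\le C_2\nu$. Now add point modules with $b\nu'=(C_2+1)\nu-\nu_\omega$. By (7), the sum satisfies (S4).

**Case $i=3$.** We add constant loops to even out the distribution in space. We then lower the frequencies to even out the spectrum.

Choose $b>0$ so large that $n_m:=\lceil bq^{mp}\rceil\ge\mu_m(X)$ for all $m$, and $\limsup_m\mu_m(F)/n_m\le\nu(F)$ for all closed $F$. Add $n_m-\mu_m(X)$ constant loops to generation $m$. Place them so that the empirical measure $\nu_m$ of the $n_m$ marked points is as close as possible to $\nu$, in a fixed metric for the weak topology.

We claim that $\nu_m\to\nu$. Every subsequence has a further subsequence along which $\mu_m/n_m$ converges to a measure $\alpha$. For closed $F$ and $\delta>0$ we have $\alpha(F)\le\nu(F^\delta)$, so $\alpha\le\nu$. Take a sequence equidistributed for the normalization of $\nu-\alpha$, or any sequence if $\alpha=\nu$. Using its initial segments as the added points gives empirical measures that tend to $\nu$ along this subsequence. The optimal choice does at least as well, which proves the claim.

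For each $m$, partition $X$ into $o(n_m)$ Borel pieces whose maximal diameter tends to $0$. If a piece contains $l$ marked points of generation $m$, give their loops the frequencies $s$ defined by
$$(s/\varepsilon)^p=q^{(m-1)p}+\tfrac jl\big(q^{mp}-q^{(m-1)p}\big),\qquad j=1,\dots,l.$$
These frequencies are at most $\varepsilon q^m$, so they are allowed. Together with $D_0$, the resulting circle modules form an exact representative of $\xi$.

Let $\Theta_\lambda$ be the sum of $\tau_\beta$ over the loops of frequency at most $\lambda$. Write
$$(\lambda/\varepsilon)^p=q^{(m-1)p}+\theta\big(q^{mp}-q^{(m-1)p}\big),\qquad 0\le\theta<1.$$
This sum contains all generations before $m$. From generation $m$ it contains $\lfloor\theta l\rfloor$ loops of each piece having $l$ marked points. The diameters of the loops and pieces tend to $0$. So for $a\in C(X)$, uniformly in $\theta$,
$$\int a\,d\Theta_\lambda=\Big(\sum_{j<m}n_j+\theta n_m\Big)\int a\,d\nu+o(q^{mp})=c_0\lambda^p\int a\,d\nu+o(\lambda^p),$$
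where $c_0=b\varepsilon^{-p}/(1-q^{-p})$. Also $\Theta_\lambda(X)\le C\lambda^p$ for all $\lambda>0$.

Up to a measure of mass $O(\log\lambda)$, we have $\sigma_\lambda=2\sum_{k\ge0}\Theta_{\lambda/(2k+1)}$. Dominated convergence now gives
$$\lambda^{-p}\sigma_\lambda\longrightarrow2c_0\sum_{k\ge0}(2k+1)^{-p}\,\nu .$$
This is (S3), and Theorem B is proved. ∎

## 5. Proof of Theorem C

On $K$, take $q=2$, and let $\mathcal U_m$ consist of the open $2^{-m-2}$-neighbourhoods $U$ of the $m$-cells $K_U$. A path can leave a cell only through a vertex, and distinct vertices of an $m$-cell are $2^{-m}$ apart. So this is a cover system, and its edges of level $m$ correspond to the points $v\in\mathsf J_m$. We take $y_e=v$.

For $e=(U,V)$, consider the function equal to $\phi_V$ on $K_U$, to $-\phi_U$ on $K_V\setminus\{v\}$, and to $0$ elsewhere. It is a real lift of $u_e$, continuous apart from a unit jump at $v$. Hence $\operatorname{wind}(u_e|_{\partial h})=\epsilon(h,v)$. It follows that $z_m(e)=z(v)$ and
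$$\mu_m=\sum_{v\in\mathsf J_m}|z(v)|\,\delta_v.$$
Proposition 4 and Theorem B now give the equivalences in (ii) and (iii), and the group property. For the rest we compare $\mu_m$ with $f$.

**Lemma 5.** *For closed $F\subset K$,*
$$\mu_m(F)\le3\sum_{n\le m}2^{m-n}\sum_{h\in\mathsf H_n,\ \partial h\cap F\ne\emptyset}|f(h)|. \tag{9}$$
*Conversely,*
$$\|f\|_n\le C\sum_{m\le n}3^{n-m}\mu_m(K). \tag{10}$$

*Proof.* The boundary of a hole of level $n$ contains $3\cdot2^{m-n}$ points of $\mathsf J_m$ if $n\le m$, and none if $n>m$. This gives (9).

For (10), take $x_U$ to be a vertex of $K_U$. Let $\gamma_e$ run along edges of $K_U$ and $K_V$, and let $\alpha_U$ run along edges of $m$-cells inside $K_{\hat U}$. In each case use a bounded number of edges. Then $\beta_e$ lies in one $(m-1)$-cell, or in two that meet at a point. As a $1$-cycle it is therefore a sum of at most two cycles of bounded length. Each lies in a scaled copy, inside an $(m-1)$-cell, of the graph $\Gamma$ formed by the edges of the $1$-cells.

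The group $H_1(\Gamma;\mathbb Z)$ is generated by the boundaries of the holes of level $1$ and of the triangular faces of the $1$-cells. Indeed, its quotient by the face boundaries is $H_1$ of the complete graph on $\kappa$ vertices. For $\kappa=3$ this is generated by its one triangle, and for $\kappa=4$ by any three of its four triangles. So $\beta_e$ is an integer combination, with bounded sum of absolute coefficients, of boundaries of holes of level $m$ and of faces of $m$-cells.

In the pyramid, the boundary of a horizontal face is a signed sum of the boundaries of the other three faces. Every remaining face of an $m$-cell carries a gasket with $3^{n-m-1}$ holes of each level $n>m$. Winding numbers around its boundary are the sums of those around its holes, suitably oriented [CIS, Proposition 3.1].

Consequently the class of $\beta_e$ corresponds to a function $f_e$ with $\|f_e\|_n=0$ for $n<m$ and $\|f_e\|_n\le C3^{n-m}$ for $n\ge m$. By (4),
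$$f=\sum_m\sum_{e\in\mathcal E_m}z_m(e)f_e.$$
The rearrangement involves only finitely many terms for each $u$, since $u$ winds around only finitely many holes. This proves (10). ∎

*Part (i).* Let $D$ be a compatible representative that is $p$-summable for all $p>d$. For each such $p$, Proposition 4 and Theorem A give
$$\mu_m(K)\le CN_D(C2^m)=O(2^{mp}).$$
Since $2^p>3$, (10) gives $\|f\|_n=O(2^{np})$. Letting $p\downarrow d$ proves (1).

Conversely, (1) and (9) give $\mu_m(K)=O(2^{mp})$ for all $p>d$. By (8), the exact triple $D_\xi$ is then $p$-summable for all $p>d$.

*The rest of (ii).* On the gasket, $\mu_m(K)=O(3^m)$ and (10) give $\|f\|_n=O(n3^n)$. The triple of [CIL] is the sum of the circle modules of all cell boundaries. It has $d_D=\rho$ and $N_D(\lambda)=O(\lambda^d)$. A hole of level $n$ is enclosed by exactly $n$ cell boundaries. So the class of this triple has $f=n$ on $\mathsf H_n$, and $\|f\|_n=n3^{n-1}$.

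*The rest of (iii).* Each $(n-1)$-cell has measure $\kappa^{1-n}$ and contains at most three holes of level $n$. So at most $C\kappa^n\mathcal H(F^{C2^{-n}})$ holes of level $n$ have boundary meeting $F$. For bounded $f$, (9) gives
$$\kappa^{-m}\mu_m(F)\le C\sup|f|\sum_{n\le m}(2/\kappa)^{m-n}\,\mathcal H(F^{C2^{-n}}),$$
and (2) follows. If $\|f\|_n=o(\kappa^n)$, then (9) gives $\mu_m(K)=o(\kappa^m)$, so (2) holds again. A boundedly almost invariant $f$ is a sum of functions of these two kinds: truncate it at $\pm A$, for an integer $A\ge\sup_na_n$. ∎

**Example.** On the gasket, let $f=3^n$ on the hole of level $n$ nearest a fixed corner, and $f=0$ on all other holes. By (9), $\mu_m(K)=O(3^m)$, so $f$ has an exact representative with $N_D(\lambda)=O(\lambda^d)$.

Each of the chosen holes has a vertex on the outer boundary, where $|z|=3^n$. So $\mu_m(F)\ge3^m$ for every neighbourhood $F$ of the corner and all large $m$. Thus (G4) fails for $p=d$, $\nu=\mathcal H$ and every $\omega$. No compatible representative with $N_D(\lambda)=O(\lambda^d)$ recovers the Hausdorff measure from a Dixmier trace. The measure condition therefore restricts the class itself, and not just the construction of [CIS].

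## 6. Proof of Theorem D

*The algebra.* Let $\mathcal A$ consist of the Lipschitz functions on $K$ with the following property: for all but finitely many holes, the restriction to each side of the hole is symmetric about the midpoint of that side. This is a unital $*$-algebra. We show that it separates points, so that it is dense.

Fix a vertex $v$ of an $m$-cell. Put $g(v)=1$, and $g=0$ at all other vertices of $m$-cells. Extend $g$ recursively: if the vertex values of a cell are $a,b,\dots,b$, give all its edge midpoints the value $(a+b)/2$. Each subcell then has vertex values of the same form, with half the difference.

So $g$ oscillates by at most $2^{m-k}$ on each $k$-cell, $k\ge m$. Points at distance less than $2^{-k}$ lie in equal or adjacent $k$-cells. Hence $g$ extends to a Lipschitz function on $K$.

A side of a hole of level $n>m$ is an edge of an $n$-cell whose two endpoints have the same value. The reflection of that cell exchanging these endpoints preserves the vertex values, and therefore preserves $g$. So $g\in\mathcal A$. Finally, $g\ge\frac12$ on the $(m+1)$-cells at $v$, and $g=0$ outside the $m$-cells at $v$. As $m$ and $v$ vary, these functions separate points.

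*Opening a spectral gap.* Write the circle module of $\partial h$ with frequency $\pi/6$ on $L^2([-1,1],\mathbb C^3)$. Each component parametrizes one side at constant speed. The operator is $D_h=-i\,d/dt$ with the boundary condition $\psi(1)=\Omega\psi(-1)$, where $\Omega$ is a signed cyclic permutation with $\Omega^3=-1$. In particular, $\|\operatorname{Im}\Omega\|=\sqrt3/2$.

Let $(R\psi)(t)=\psi(-t)$. This is a bounded self-adjoint operator, so $D_h+MR$ has the same class as $D_h$ for every $M>0$. Integration by parts gives
$$\|(D_h+MR)\psi\|^2=\|\psi'\|^2+M^2\|\psi\|^2+2M\operatorname{Im}\langle\psi(1),\psi(-1)\rangle ,$$
with the inner product linear in the first variable. We also have
$$|\psi(1)|^2+|\psi(-1)|^2=\int_{-1}^1(t|\psi|^2)'\,dt\le\|\psi\|^2+2\|\psi\|\|\psi'\|.$$
So the boundary term has absolute value at most $\frac{\sqrt3}2\big(\|\psi'\|^2+(M^2+M)\|\psi\|^2\big)$. For $M\ge20$ it follows that
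$$\|(D_h+MR)\psi\|^2\ge\tfrac1{16}\big(\|D_h\psi\|^2+M^2\|\psi\|^2\big).$$
By the min–max principle, the counting function of $D_h+MR$ is at most $C\lambda$, and it vanishes for $\lambda<M/4$.

*The triple.* Choose an increasing sequence $M_n\ge20$ with $\log M_n\ge n+\sum_{j\le n}\|f\|_j$. For each $h\in\mathsf H_n$, take $|f(h)|$ copies of $D_h+M_nR$, with $\partial h$ oriented according to the sign of $f(h)$. The direct sum has counting function at most
$$C\lambda\sum_{M_n\le4\lambda}\|f\|_n=O(\lambda\log\lambda).$$
Each $a\in\mathcal A$ commutes with $R$ in all but finitely many summands, so its commutator with the sum is bounded. The sum represents $f$.

Now add $D_0$, and add point modules with $b=1$ and $\nu'=\nu$. The class is unchanged, and (S3) holds because $p>1$. The summand $D_0$ gives $d_D\le\rho$. Since $\mathcal A$ separates points, $d_D$ is a metric. The identity $(K,\rho)\to(K,d_D)$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. ∎
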